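# The exact range of validity of the large-$N$ formula for multi-trace GUE correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwilliam, Hamilton and Zeinalian computed the leading term of $\mathbb E\prod_i\operatorname{Tr}H^{k_i}$ in the GUE for a fixed list of exponents. We let both the number of traces and the exponents depend arbitrarily on $N$. We find an explicit quantity $\Lambda$ such that the leading term is asymptotically correct if and only if $\Lambda=o(N^2)$, and is correct up to a bounded factor if and only if $\Lambda=O(N^2)$. In the critical window, for exponents $o(N^{2/3})$, we find the formula that replaces it. The main input is a bound on map counts that is uniform in the genus, the number of faces and the face degrees.

## 1. Introduction

### 1.1 Known results

Let $H$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-N\operatorname{Tr}H^2/2}$. Let $\mathbf k=(k_i)_{i\in I}$ be a finite nonempty list of positive integers, and put $m_i=\lfloor k_i/2\rfloor$. Let $E$ and $O$ be the sets of indices with $k_i$ even and odd. The correlator
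$$M=\mathbb E\prod_{i\in I}\operatorname{Tr}H^{k_i}$$
vanishes when $|O|$ is odd, so we assume that $|O|$ is even unless stated otherwise. Put
$$w(k)=k\binom{k-1}{\lfloor (k-1)/2\rfloor},\qquad A_{ab}=\frac{w(k_a)w(k_b)}{m_a+m_b+1},$$
$$L=\prod_{i\in E}\big(N\operatorname{Cat}(m_i)\big)\cdot\operatorname{Haf}(A_{ab})_{a,b\in O}.$$
Here $\operatorname{Cat}$ denotes the Catalan numbers. The hafnian is the sum, over perfect matchings, of the products of the matched entries.

The main result of Gwilliam, Hamilton and Zeinalian [GHZ] is that $L$ is the leading term of $M$:
$$R:=M/L=1+c_1N^{-2}+c_2N^{-4}+\cdots,\qquad c_r\ge0 .$$
So $R\to1$ for fixed $\mathbf k$. They deduce a multi-trace semicircle law and compute the limiting correlation coefficients of multi-trace functions. The fixed-$\mathbf k$ theory goes back to Tutte's census of slicings [T] and Johansson's central limit theorem [J].

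The strongest further results that I know are the following.

* **Exact formulas.** Harer and Zagier [HZ] treat one trace. Jonnadula, Keating and Mezzadri [JKM] write $M$ as a signed sum of characters.
* **A fixed number of traces.** Sinai and Soshnikov [SS] treat exponents $o(N^{2/3})$. Soshnikov [S] and Okounkov [O] treat exponents of order $N^{2/3}$. Collins and Nagatsu [CN] give full expansions for smooth test functions.
* **A fixed degree.** Bao and Munoz George [BM] bound the $n$-th cumulant of the trace of a fixed polynomial of degree $k$ by $n!^{k/2}(cN)^{2-n}$, for all $n\ge3$.

Several of these works cover more general ensembles. For the GUE, I know of no earlier asymptotic result in which the number of traces and the individual exponents are all unrestricted.

### 1.2 New results

Define
$$K=\sum_{a\in O}k_a,\qquad Q=\sum_{i\in I}m_i^2,\qquad \Lambda=\sum_{i,j\in E}\frac{m_i^2m_j^2}{m_i+m_j}+KQ,\qquad \lambda=\frac{\Lambda}{N^2}.$$
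The double sum is over ordered pairs and includes $i=j$. Throughout, $C$ is an absolute constant that may change from line to line.

**Theorem 1 (exact range of validity).** For every $N\geq 1$ and every list other than $(2)$ and $(1,3)$,
$$1+\frac{\lambda}{96}\ \le\ R\ \le\ \exp\big(C\lambda e^{C\lambda}\big).$$
For the two excluded lists $R=1$. Consequently, along any sequence of lists with $N\to\infty$,
$$M\sim L\iff\Lambda=o(N^2),\qquad M=O(L)\iff \Lambda=O(N^2).$$

Both bounds are optimal apart from their constants (§4.3). For $n$ traces of equal degree $k\ge2$, the first criterion reads $n^2k^3=o(N^2)$.

To describe the critical window, put
$$y_i=m_i(m_i+1),\qquad m_{ab}=m_a+m_b,\qquad y_{ab}=m_{ab}(m_{ab}+1),\qquad \theta=\sqrt K/N .$$
Write $\operatorname{shc}x=(\sinh x)/x$, with $\operatorname{shc}0=1$.

**Theorem 2 (critical window).** Let $N\to\infty$ with $\Lambda=O(N^2)$, $\max k_i=o(N^{2/3})$ and $|I|=o(N^2)$. Then
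$$M\sim\exp\Bigg(\frac1{N^2}\sum_{\substack{i,j\in E\\ i<j}}\frac{y_iy_j}{m_i+m_j}\Bigg)\prod_{i\in E}\Big(N\operatorname{Cat}(m_i)\cosh(\theta\sqrt{y_i})\Big)\cdot\operatorname{Haf}\Big(A_{ab}\operatorname{shc}(\theta\sqrt{y_{ab}})\Big)_{a,b\in O}.$$

The condition on $|I|$ only restricts the number of exponents equal to $1$. Exponents of order $N^{2/3}$, where the Airy process appears [S, O], are covered by Theorem 1 but not by Theorem 2.

*Examples.* For $n\to\infty$ traces of degree $k$ with $n^2k^3=O(N^2)$,
$$R\sim\exp\frac{n^2k(k+2)^2}{32N^2}\quad(k\text{ even}),\qquad R\sim\exp\frac{n^2k^2(k-1)}{12N^2}\quad(k\text{ odd}).$$
For unequal exponents, parity changes the threshold itself. Let $n=o(N)$ be even, $m=o(N^{2/3})$ and $nm^2/N^2\to c$. Then $R\to1$ for $\operatorname{Tr}H^{2m}(\operatorname{Tr}H^4)^n$, whereas $R\to\cosh\sqrt{3c}$ for $\operatorname{Tr}H^{2m}(\operatorname{Tr}H^3)^n$.

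Let $\operatorname{Map}_g(k_1,\dots,k_n)$ count the connected orientable genus-$g$ gluings of $n$ labelled polygons with $k_1,\dots,k_n$ labelled sides. By Wick's formula, the joint cumulants are
$$\kappa(\operatorname{Tr}H^{k_1},\dots,\operatorname{Tr}H^{k_n})=\sum_{g\ge0}N^{2-2g-n}\operatorname{Map}_g(k_1,\dots,k_n).\tag{1}$$
Call $(g,n)$ *stable* if $2g-2+n>0$.

**Theorem 3 (uniform bound on maps).** For every stable $(g,n)$ and all $k_1,\dots,k_n\ge1$,
$$\operatorname{Map}_g(\mathbf k)\le\frac{12^{g+n}}{g!}\Big(5\sum_i m_i\Big)^{3g-3+n}\prod_iw(k_i).$$

For $\operatorname{Tr}H^k$ with $k$ fixed and $3\le n\le N$, summing over $g$ replaces the factor $n!^{k/2}$ of [BM] by $n!$.

The two applications in [GHZ] also become uniform. Let $\sigma$ be the semicircle law on $[-2,2]$, and let $\beta_j=\int|x|^jd\sigma$. For a polynomial $q=\sum_j\alpha_jx^j$ put $|q|=\sum_j|\alpha_j|\beta_j$.

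**Corollary 4 (multi-trace semicircle law).** If $q_1,\dots,q_n$ have degree at most $k$ and $n^2k^3\le N^2$, then
$$\Big|\,\mathbb E\prod_{i=1}^n\frac1N\operatorname{Tr}q_i(H)-\prod_{i=1}^n\int q_i\,d\sigma\Big|\le C\,\frac{n^2k^3}{N^2}\prod_{i=1}^n|q_i| .$$
The order $n^2k^3/N^2$ is optimal.

**Corollary 5 (correlation coefficients).** Let $\mathbf k,\mathbf k'$ be any two lists, with no parity restriction. Let $\rho_N$ be the correlation coefficient of $\prod\operatorname{Tr}H^{k_i}$ and $\prod\operatorname{Tr}H^{k'_j}$. Let $\rho_\infty$ be its limit with the lists held fixed, which is computed in [GHZ]. Then for all $N$,
$$|\rho_N-\rho_\infty|\le C\,\frac{\sqrt{\Lambda(\mathbf k)+\Lambda(\mathbf k')}}{N}.$$

## 2. Counting maps

Write $u_g(\mathbf k)=\operatorname{Map}_g(\mathbf k)/\prod_i w(k_i)$ and $D=3g-3+n$. The unstable values are classical [T, GHZ]:
$$u_0(2m)=\frac1{m(m+1)},\qquad u_0(k,l)=\frac2{k+l}\quad(k+l\text{ even}).\tag{2}$$

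### 2.1 Quoted results

For stable $(g,n)$ and $d_1+\dots+d_n=D$, put $\langle\mathbf d\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\prod\psi_i^{d_i}\ge0$. We use the standard values $\langle\mathbf d\rangle_0=(n-3)!/\prod d_i!$ and $\langle3g-2\rangle_g=1/(24^gg!)$.

**Aggarwal's bound** [A, Proposition 1.2] is
$$\langle\mathbf d\rangle_g\le\Big(\frac32\Big)^{n-1}\frac{(2D+1)!!}{24^g\,g!\,\prod(2d_i+1)!!}.$$
The sequence $(2d+1)!!/d!=\prod_{j=1}^{d}(2+1/j)$ is submultiplicative. Hence
$$\langle\mathbf d\rangle_g\le\frac{(3/2)^{n}}{24^gg!}\,\frac{D!}{\prod d_i!}.\tag{3}$$

**Norbury's theorem** [N, Theorems 1, 3, 4 and Corollary 1]. For stable $(g,n)$, let $\mathcal N_{g,n}(\mathbf b)$ count the connected genus-$g$ maps with labelled faces of degrees $b_1,\dots,b_n\ge1$ and no vertex of degree one, with weight $1/|\mathrm{Aut}|$. It vanishes if $\sum b_i$ is odd. On each parity class with $\sum b_i$ even, it is a polynomial of degree $D$ in the $b_i^2$, with top homogeneous part
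$$V_{g,n}(\mathbf b)=2^{-(5g-6+2n)}\sum_{\mathbf d}\langle\mathbf d\rangle_g\prod_i\frac{b_i^{2d_i}}{d_i!}.$$
On these classes $\mathcal N_{0,3}=1$ and $\mathcal N_{1,1}=(b^2-4)/48$. The other stable cases satisfy
$$\begin{aligned}\Big(\sum_i b_i\Big)\mathcal N_{g,n}(\mathbf b)={}&\sum_{i<j}\sum_{p+r=b_i+b_j}pr\,\mathcal N_{g,n-1}(p,\dots)\\&+\frac12\sum_i\sum_{p+q+r=b_i}pqr\Big[\mathcal N_{g-1,n+1}(p,q,\dots)+\sum\mathcal N_{g_1,n_1}(p,\dots)\,\mathcal N_{g_2,n_2}(q,\dots)\Big].\end{aligned}\tag{4}$$
Here $p,q\ge1$, $r\ge2$ is even, and the dots stand for the remaining $b$'s. The last sum runs over the splittings of the genus and of the remaining $b$'s into two stable types. Conventions for the symmetry factors in (4) vary, and we use only that they are positive.

For odd arguments, [N] also records
$$\mathcal N_{0,4}=\tfrac14\sum b_i^2-1,\qquad \mathcal N_{1,2}=\tfrac1{384}(b_1^2+b_2^2-2)(b_1^2+b_2^2-10).$$

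### 2.2 Two lemmas

**Lemma 6.** With $\chi=2g-2+n\geq 1$, we have $\mathcal N_{g,n}\le8^{\chi-1}V_{g,n}$.

*Proof.* This is clear for $\chi=1$. Replace $\mathbf b$ by $2t\mathbf b$ in (4), divide by $(2t)^{2D+1}$, and let the integer $t$ tend to infinity. The sums are Riemann sums. So the $V_{g,n}$ satisfy (4) with sums replaced by integrals, and with the three kinds of term multiplied by $\frac12,\frac12,\frac14$. These factors are the densities of the lattice points allowed by parity.

If $f$ is a polynomial with nonnegative coefficients, then
$$\sum_{\substack{p,q\ge1\\p+q\le b-2}}f(p,q)(b-p-q)\le2\iint_{\substack{p,q\ge0\\p+q\le b}}f(p,q)(b-p-q)\,dp\,dq .$$
Indeed, on the square $[p,p+1]\times[q,q+1]$ we have $f\ge f(p,q)$. The linear factor is nonnegative there, and its mean is $b-p-q-1\ge(b-p-q)/2$. The same inequality holds in one variable.

By induction, each term on the right of (4) is therefore at most $8^{\chi-2}\cdot2\cdot4$ times the corresponding term in the recursion for $V_{g,n}$. ∎

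Repeatedly deleting leaves gives the standard pruning formula (compare [BGM]). For stable $(g,n)$,
$$\operatorname{Map}_g(\mathbf k)=\sum_{\substack{1\le b_i\le k_i\\b_i\equiv k_i\ (2)}}\mathcal N_{g,n}(\mathbf b)\prod_ib_i\binom{k_i}{(k_i-b_i)/2}.\tag{5}$$
To see this, note that there are $\frac bk\binom k{(k-b)/2}$ ways to attach plane trees to the $b$ corners of a face so that its degree becomes $k$. There are then $k$ ways to root the face.

Thus $u_g$ is obtained from $\mathcal N_{g,n}$ by replacing each $b_i^{2d}$ by $P_d(k_i)$, where
$$P_d(k)=\frac1{w(k)}\sum_{\substack{1\le b\le k\\b\equiv k\ (2)}}b^{2d+1}\binom k{(k-b)/2}.$$

**Lemma 7.** We have $P_0=1$ and $P_d(k)\le d!\,(4k)^d$. On each parity class, $P_d$ is a polynomial with leading term $d!\,(2k)^d$.

*Proof.* Put $j=(k-b)/2$. Since $b\binom kj=k\binom{k-1}j-k\binom{k-1}{j-1}$, we have
$$\sum_{b'\ge b}b'\binom k{(k-b')/2}=k\binom{k-1}j\le k\binom kj .$$
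Taking $b$ minimal gives $P_0=1$. For $d\ge1$, sum by parts and use $b^{2d}-(b-2)_+^{2d}\le4d\,b^{2d-1}$. This gives $P_d\le4dk\,P_{d-1}$.

The identity $(k^2-b^2)\binom kj=4k(k-1)\binom{k-2}{j-1}$ gives
$$P_{d+1}(k)=k^2P_d(k)-4\lfloor k/2\rfloor\lfloor(k-1)/2\rfloor\,P_d(k-2).$$
The last coefficient is $k^2-2k$ for even $k$ and $k^2-2k+1$ for odd $k$, and it vanishes for $k=1,2$. The final claim follows by induction. ∎

Hence, for stable $(g,n)$ and on each parity class with even sum, $u_g$ is a polynomial in the $m_i$:
$$u_g(\mathbf k)=2^g\sum_{\mathbf d}\langle\mathbf d\rangle_g\prod_im_i^{d_i}+\text{terms of lower degree}.\tag{6}$$
The top part is the known asymptotic formula of [O]. For $g=0$ it equals $(\sum m_i)^{n-3}$.

We have $P_1(2m)=4m$, $P_1(2m+1)=4m+1$ and $P_2(2m+1)=32m^2+8m+1$. These give, for even total degree,
$$\begin{gathered}u_0(k_1,k_2,k_3)=1,\qquad u_1(2m)=\frac{m-1}{12},\qquad u_0(k_1,\dots,k_4)=\sum m_i\quad(\text{all }k_i\text{ odd}),\\u_1(k_a,k_b)=\frac{m_a^2+m_am_b+m_b^2-m_a-m_b}{12}\quad(k_a,k_b\text{ odd}).\end{gathered}\tag{7}$$

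### 2.3 Proof of Theorem 3

Write $|\mathbf k|=\sum k_i$. By (5), Lemmas 6 and 7, and (3),
$$u_g(\mathbf k)\le8^{\chi-1}2^g\sum_{\mathbf d}\langle\mathbf d\rangle_g\prod_i k_i^{d_i}\le\frac{12^{g+n}}{g!}|\mathbf k|^D.\tag{8}$$

It remains to deal with entries equal to $1$. If all entries equal $1$, then $\operatorname{Map}_g=0$ in the stable range, because $\operatorname{Tr}H$ is a standard Gaussian.

Otherwise, delete as many ones as possible while keeping the type stable. Say $r$ are deleted, and call the remaining list $\mathbf k'$. At most two ones remain, so $|\mathbf k'|\le3\sum m_i+2\le5\sum m_i$.

Gaussian integration by parts in the direction of the identity matrix gives
$$\operatorname{Map}_g(1,l_1,\dots,l_s)=\sum_il_i\operatorname{Map}_g(l_1,\dots,l_i-1,\dots,l_s).$$
When $(g,s)$ is stable, the terms with $l_i=1$ vanish, since $\operatorname{Tr}H^0=N$ is constant. Applying the identity $r$ times gives
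$$\operatorname{Map}_g(\mathbf k)\le|\mathbf k'|^r\max_{1\le l_i\le k_i'}\operatorname{Map}_g(\mathbf l).$$
Now apply (8) to $\mathbf l$, and use that $w$ is increasing with $w(1)=1$. ∎

## 3. An algebra for the corrections

We organise the moment–cumulant formula with square-free variables, a standard device in cluster expansions. The ratios of hafnians that arise are controlled by a suitable norm.

### 3.1 The norm

Work in the commutative algebra $\mathbb R[t_i:i\in I]/(t_i^2)$. For $B\subset I$ write $t_B=\prod_{i\in B}t_i$ and $m_B=\sum_{i\in B}m_i$. Let $\mathcal A$ be the subalgebra spanned by the $t_B$ with $|B\cap O|$ even. Inequalities in $\mathcal A$ are coefficientwise.

For $S\subset O$ of even size, let $h(S)=\operatorname{Haf}\big(2/(k_a+k_b)\big)_{a,b\in S}$, with $h(\emptyset)=1$. Define linear functionals on $\mathcal A$ by
$$\phi_S(t_B)=\begin{cases}h(S\setminus B)/h(S)&\text{if }B\cap O\subset S,\\0&\text{otherwise},\end{cases}$$
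and put $\phi=\phi_O$. For $F=\sum F_Bt_B$ define
$$\|F\|=\max_S\sum_B|F_B|\,\phi_S(t_B).$$

This norm is monotone in the $|F_B|$. It satisfies $|\phi(F)|\le\|F\|$, and $\|1\|=\|t_i\|=1$ for $i\in E$. It is submultiplicative, because $\phi_S(t_Bt_{B'})\le\phi_S(t_B)\,\phi_{S\setminus B}(t_{B'})$ whenever $B\cap O\subset S$.

Let $\pi$ be a random perfect matching of $S$, with probability proportional to $\prod_{\{a,b\}\in\pi}2/(k_a+k_b)$. Put $\tau_{ab}=2t_at_b/(k_a+k_b)$. For distinct pairs,
$$\phi_S(\tau_{a_1b_1}\cdots\tau_{a_rb_r})=\mathbb P\big(\{a_1,b_1\},\dots,\{a_r,b_r\}\in\pi\big).\tag{9}$$

For $J\subset I$ define
$$T=\sum_{a\in O}t_a,\qquad Q_J=\sum_{i\in J}m_i^2,\qquad Y_J=\sum_{\{a,b\}\subset J\cap O}m_{ab}\,t_at_b=\sum_{\{a,b\}\subset J\cap O}y_{ab}\,\tau_{ab},$$
and put $Y=Y_I$.

The key observation is that $T^2=\sum_{\{a,b\}}(k_a+k_b)\tau_{ab}$. By (9), $\phi_S(T^2)=\sum_{a\in S}k_a$, since every matching of $S$ gives this same total. Also $y_{ab}\le4(m_a^2+m_b^2)$. Therefore
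$$\|T^2\|=K,\qquad\|Y_J\|\le4Q_J,\qquad\phi(T^2t_B)=\Big(K-\sum_{a\in B\cap O}k_a\Big)\phi(t_B).\tag{10}$$

Comparing coefficients, for sums over $B\subset J\cap O$ with $|B|=2p\ge2$,
$$\sum_Bt_B\le\frac{T^{2p}}{(2p)!},\qquad\sum_Bm_B\,t_B\le\frac{Y_JT^{2p-2}}{(2p-1)!}.\tag{11}$$

### 3.2 The expansion

A *type* is a triple $(g,s,p)$ of nonnegative integers with $n:=s+2p\ge1$. Its *order* is $\omega=g+s+p-1$. Put
$$W_{g,s,p}=\sum_{\substack{|B\cap E|=s\\|B\cap O|=2p}}u_g\big((k_i)_{i\in B}\big)\Big(\prod_{i\in B\cap E}y_i\Big)t_B,\qquad W=\sum_{\text{types with }\omega\ge1}N^{-2\omega}\,W_{g,s,p}.$$
A superscript $J$ means that only the sets $B\subset J$ are kept.

**Lemma 8.** $R=\phi(e^W)$.

*Proof.* By (1), $M$ is a sum over set partitions of $I$ with a genus attached to each block. Only blocks with an even number of odd indices contribute. The blocks of order zero are the even singletons and the odd pairs, both in genus zero.

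Fix the blocks of positive order, and let $B_*$ be their union. Summing over the other blocks gives the quantity $L$ for the list $(k_i)_{i\notin B_*}$. Now divide by $L$ and use $\operatorname{Cat}(m_i)=w(k_i)/y_i$ for $i\in E$. What remains is $\phi(t_{B_*})$, times a factor $N^{2-2g-n-s}u_g\prod_{i\in B\cap E}y_i$ for each block $B$ of positive order. Here $2-2g-n-s=-2\omega$.

Since $t_i^2=0$, the exponential $e^W$ generates exactly the unordered families of disjoint blocks of positive order. ∎

### 3.3 Estimates

Let $\mu=\mu_1\ge\mu_2\ge\cdots$ be the $m_i$ in decreasing order.

**Lemma 9.** We have $Q^2\le5\mu\Lambda$ and $Q^{3/2}\le5\Lambda$. For $B\subset I$ and $\ell\ge1$,
$$m_B^3\le216\,|B|\,\Lambda,\qquad\sum_{r>\ell}\mu_r^2\le12\,\Lambda^{2/3}\ell^{-1/3}.$$

*Proof.* Since $m_i+m_j\le2\mu$, we have $Q_E^2\le2\mu\Lambda$. Since $Q_O\le\mu K/2$, we have $Q_O^2\le\mu\Lambda/2$. So $Q^2\le 2Q_E^2+2Q_O^2\le5\mu\Lambda$. The second claim follows from $\mu\le Q^{1/2}$.

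Among the indices of the $r$ largest $m_i$, at least $r/2$ lie in $E$ or at least $r/2$ lie in $O$. In the first case $\Lambda\ge(r/2)^2\mu_r^3/2$, because $x^2y^2/(x+y)$ increases in each variable. In the second case $\Lambda\ge KQ\ge2(r/2)^2\mu_r^3$. Thus $\mu_r\le2\Lambda^{1/3}r^{-2/3}$, and summation gives the last two claims. ∎

**Lemma 10.** Put $p'=p$ if $s\ge1$, and $p'=p-1$ if $s=0$.

(a) If $(g,n)$ is stable, then $\omega-p'\ge g$, and for every $J\subset I$,
$$\|W^J_{g,s,p}\|\le\frac{C^{g+n}}{g!}\,n^{(3g-n)/2}\,Q_J^{3(\omega-p')/2}\,\Lambda^{p'}.$$

(b) For every type of positive order,
$$\|W_{g,s,p}\|\le\frac{C^{g+n}}{g!}\,n^{g-n/2}\,\Lambda^{\omega}.$$

*Proof.* (a) By Theorem 3 and $y_i\le2m_i^2$,
$$W^J_{g,s,p}\le\frac{C^{g+n}}{g!}Z^J_{g,s,p},\qquad Z^J_{g,s,p}:=\sum_Bm_B^D\Big(\prod_{i\in B\cap E}m_i^2\Big)t_B,$$
where $B$ runs over the same sets. By Cauchy–Schwarz, $m_B\le(nQ_J)^{1/2}$.

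If $s\ge1$, then $\omega-p'=g+s-1$. By (10) and (11),
$$\|Z^J_{g,s,p}\|\le(nQ_J)^{D/2}\,\frac{Q_J^s}{s!}\,\frac{K^p}{(2p)!}=\frac{n^{D/2}}{s!\,(2p)!}\,Q_J^{3(g+s-1)/2}(KQ_J)^p .$$

If $s=0$, then $\omega-p'=g$ and $D\ge1$. Keeping one factor $m_B$ and using the second part of (11),
$$\|Z^J_{g,0,p}\|\le(nQ_J)^{(D-1)/2}\,\frac{4Q_JK^{p-1}}{(n-1)!}=\frac{4n^{(D-1)/2}}{(n-1)!}\,Q_J^{3g/2}(KQ_J)^{p-1}.$$

In both cases the numerical factor is at most $C^nn^{(3g-n)/2}$, and $KQ_J\le\Lambda$.

(b) The only unstable type of positive order is $(0,2,0)$, and (2) gives $\|W_{0,2,0}\|\le2\Lambda$. For the other types with $g=0$, use (a) and $Q^{3/2}\le5\Lambda$.

For $g\ge1$, Lemma 9 gives $Z^I_{g,s,p}\le(216n\Lambda)^{g-1}Z^I_{1,s,p}$. The estimates in the proof of (a) give $\|Z^I_{1,s,p}\|\le C^nn^{-n/2}\Lambda^{s+p}$. ∎

## 4. Proof of Theorem 1

### 4.1 Upper bound

If $\lambda\le1$, Lemma 10(b) gives
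$$\|W\|\le\lambda\sum_{n\ge1}(n+1)\,C^ne^{Cn}n^{-n/2}\le C\lambda .$$
Hence $R\le e^{\|W\|}\le e^{C\lambda}$.

Now let $\lambda\ge1$. Since $\omega\le g+n$, the terms of $W$ with a given $n$ have total norm at most
$$(n+1)(C\lambda)^ne^{Cn\lambda}n^{-n/2}\le(\Gamma/\sqrt n)^n,\qquad\Gamma=e^{C_1\lambda},$$
for an absolute constant $C_1$. By Cauchy–Schwarz, for $z\ge0$,
$$1+\sum_{n\ge1}(z/\sqrt n)^n\le\sum_{n\ge0}z^n/\sqrt{n!}\le\sqrt2\,e^{z^2}.\tag{12}$$
Thus $1+\|W\|\le\sqrt2\,e^{\Gamma^2}$. The terms with $n>n_0:=4\Gamma^2$ have total norm at most $1$.

We treat the largest exponents separately. Let $\ell=\lceil(12n_0)^3\lambda^2\rceil$. Obtain $J$ from $I$ by removing $\ell$ indices with the largest $m_i$, and take $J=\emptyset$ if $|I|\le\ell$. Lemma 9 gives $(n_0Q_J)^{3/2}\le N^2$.

For stable types with $n\le n_0$, Lemma 10(a), together with $\omega-p'\ge g$ and $p'\le n/2$, now gives
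$$N^{-2\omega}\|W^J_{g,s,p}\|\le\frac{C^{g+n}}{g!}\,(\lambda/n)^{n/2}.$$
Sum this using (12), and add the type $(0,2,0)$ and the terms with $n>n_0$. The result is $\|W^J\|\le e^{C\lambda}$.

Every monomial of $W-W^J$ contains one of the at most $\ell$ removed variables, so $(W-W^J)^{\ell+1}=0$. Therefore
$$R\le\|e^{W-W^J}\|\,\|e^{W^J}\|\le(1+\|W\|)^\ell\,e^{\|W^J\|}.$$
It follows that $\log R\le\ell(\Gamma^2+1)+\|W^J\|\le e^{C\lambda}$, as required.

### 4.2 Lower bound

Since $R\ge1+c_1N^{-2}$, it suffices to prove $\Lambda\le96c_1$.

There are five types of order one. By (7), $W_{0,1,1}=\frac12T^2\sum_{i\in E}y_it_i$ and $W_{0,0,2}=\frac16YT^2$. Using also (2), (9) and (10), we get $c_1=\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4$, where
$$\Sigma_1=\sum_{i\in E}\frac{m_i^3-m_i}{12},\qquad\Sigma_2=\sum_{\substack{i,j\in E\\i<j}}\frac{y_iy_j}{m_i+m_j},\qquad\Sigma_3=\frac K2\sum_{i\in E}y_i,$$
$$\Sigma_4=\mathbb E\sum_{\{a,b\}\in\pi}\Big[\frac{k_a+k_b}2\,u_1(k_a,k_b)+\frac{y_{ab}}6\,(K-k_a-k_b)\Big].$$
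Here $\pi$ is the random matching of $O$.

First we show that $KQ\le2\Sigma_3+96\Sigma_4$. If the odd entries are exactly $1,3$, then $E\ne\emptyset$ by assumption. So $Q=Q_E+1\le\sum_{i\in E}y_i$, and the claim holds.

Otherwise, each bracket in $\Sigma_4$ is at least $Km_{ab}^2/96$:

* If $m_{ab}=0$, this is trivial.
* If $m_{ab}=1$, then $K\ge6$ and the bracket equals $(K-4)/3\ge K/9$.
* If $m_{ab}\ge2$, then (7) gives $u_1\ge(\frac34m_{ab}^2-m_{ab})/12\ge m_{ab}^2/48$. Together with $y_{ab}\ge m_{ab}^2$ this suffices.

So $KQ_O\le96\Sigma_4$. Clearly $KQ_E\le2\Sigma_3$, and the claim follows.

Next consider the double sum in $\Lambda$. Its off-diagonal part is at most $2\Sigma_2$. The diagonal terms $m_i^3/2$ with $m_i\ge2$ sum to at most $8\Sigma_1$. The diagonal terms with $m_i=1$ sum to at most $\Sigma_2$ if $|E|\ge2$, and to at most $\Sigma_3$ if $O\ne\emptyset$. The only other list with such a term is $(2)$, which is excluded.

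Altogether $\Lambda\le8\Sigma_1+3\Sigma_2+3\Sigma_3+96\Sigma_4\le96c_1$. For the excluded lists, Wick's formula gives $M=L$. ∎

### 4.3 Optimality

For $\mathbf k=(2,1,\dots,1)$ with $n$ ones, Wick's formula gives $R=1+n/N^2$, while $\Lambda=n+\frac12$. So the lower bound has the right form.

For the upper bound, fix $n$ and put $t=12(\log n+2)$. Take $n$ exponents equal to $2m$, put $N=\lceil nm^{3/2}/\sqrt t\,\rceil$, and let $m\to\infty$. Then $\lambda\le t/2$ and $\lambda\to t/2$. By (6) and Fatou's lemma,
$$\liminf\frac{\mathbb E\operatorname{Tr}H^{2nm}}{N\operatorname{Cat}(nm)}\ge\sum_{g\ge0}\frac{(nt)^g}{12^gg!}=e^{nt/12}.$$
Now use $(\operatorname{Tr}H^{2m})^n\ge\operatorname{Tr}H^{2nm}$ and $\operatorname{Cat}(m)\sim4^m/\sqrt{\pi m^3}$. This gives
$$\liminf R\ge(\pi t)^{(n-1)/2}\,n^{-n-1/2}\,e^{nt/12}>e^n .$$
So $\log R\ge e^{\lambda/6-2}$ occurs for arbitrarily large $\lambda$. The double exponential in Theorem 1 is therefore necessary.

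## 5. Proof of Theorem 2

If all exponents equal $1$, both sides equal $L$. So assume $\mu\ge1$. Lemma 9 and the inequality $K\le|I|+2Q$ give
$$KQ=O(N^2),\qquad \mu Q\le Q^{3/2}\le(5\mu\Lambda)^{3/4}=o(N^2),\qquad K=o(N^2).\tag{13}$$

Put $U=N^{-2}W_{0,2,0}$, and define
$$G_p=\frac1{(2p)!}\sum_{i\in E}y_i^p\,t_i+\frac1{(2p+1)!}\sum_{\{a,b\}\subset O}y_{ab}^p\,\tau_{ab},\qquad G(z)=U+\sum_{p\ge1}z^pG_p .$$
By (9),
$$\|U\|\le2\lambda,\qquad\|G_p\|\le\frac{(4Q)^p}{(2p)!}.\tag{14}$$

**Step 1: $\|W-G(T^2/N^2)\|\to0$.**

Since $\lambda$ is bounded, Lemma 10(b) and (14) give summable majorants independent of $N$. We may therefore argue term by term.

By Lemma 10(a) and (13), every stable type with $\omega>p'$ contributes $o(1)$. The remaining types are $(0,2,0)$, and $(0,1,p)$ and $(0,0,p+1)$ for $p\ge1$. We claim that
$$\|W_{0,1,p}+W_{0,0,p+1}-T^{2p}G_p\|\le C_p\big(Q^{p-1/2}K^p+Q^{p+1/2}K^{p-1}\big),\tag{15}$$
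where $C_p$ depends only on $p$. The two terms on the right are $(KQ)^{p-1/2}K^{1/2}$ and $(KQ)^{p-1}Q^{3/2}$. Both are $o(N^{2p})$ by (13), so (15) completes the step.

For $p=1$ the left side of (15) vanishes, by (7). Let $p\ge2$. There are two kinds of monomial $t_B$.

*(i) $B=\{i\}\cup B'$ with $i\in E$, $B'\subset O$ and $|B'|=2p$.* The coefficient of $t_B$ in the difference is $y_i(u_0-y_i^{p-1})$. By (6), $u_0=m_B^{2p-2}+O_p(m_B^{2p-3})$. Also $y_i^{p-1}=m_i^{2p-2}+O_p(m_i^{2p-3})$. Since $m_B\le C_pQ^{1/2}$, the coefficient has absolute value at most
$$C_p\,m_i^2\,Q^{p-3/2}(1+m_{B'}).$$
By (10) and (11), these monomials satisfy the bound in (15).

*(ii) $B\subset O$ with $|B|=2p+2$.* The coefficient of $t_B$ in the difference is
$$u_0-\frac1{2p+1}\sum_{\{a,b\}\subset B}y_{ab}^{p-1}m_{ab}.$$
Both terms are polynomials of degree $2p-1$ in the $m_a$, and both vanish at the origin. In both, each pure power $m_a^{2p-1}$ has coefficient $1$. So the difference has absolute value at most
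$$C_p\,Q^{p-3/2}\Big(m_B+\sum_{a\ne b\in B}m_am_b\Big).$$
Now $Y=T\sum_{a\in O}m_at_a$, so
$$\sum_Bm_B\,t_B=\frac{YT^{2p}}{(2p+1)!},\qquad\sum_B\Big(\sum_{a\ne b\in B}m_am_b\Big)t_B=\frac{Y^2T^{2p-2}}{(2p)!}.$$
These have norms at most $4QK^p$ and $16Q^2K^{p-1}$. This proves (15).

The norms of $W$ and $G(T^2/N^2)$ are bounded. Lemma 8 therefore gives
$$R=\phi\big(e^{G(T^2/N^2)}\big)+o(1).$$

**Step 2: $T^2$ may be replaced by the number $K$.**

Expand
$$\phi\big(e^{G(T^2/N^2)}\big)=\sum_{r\ge0}\frac1{r!}\sum_{p_1,\dots,p_r\ge1}N^{-2P}\,\phi\big(T^{2P}e^UG_{p_1}\cdots G_{p_r}\big),\qquad P=\sum_j p_j .$$
By (14), this series has a summable majorant independent of $N$. So does the series with $K$ in place of $T^2$. The terms with $r=0$ agree, so fix $r\ge1$ and $p_1,\dots,p_r$.

Every monomial $t_B$ of $e^UG_{p_1}\cdots G_{p_r}$ has a nonnegative coefficient and at most $2r$ odd indices. Since $k_a\le3\mu$, the last identity in (10) gives, for $j\ge0$,
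$$\big(K-6(r+j)\mu\big)\,\phi(T^{2j}t_B)\le\phi(T^{2j+2}t_B)\le K\,\phi(T^{2j}t_B).$$
By induction,
$$0\le K^P\phi(t_B)-\phi(T^{2P}t_B)\le6P(r+P)\,\mu K^{P-1}\phi(t_B).$$
So the replacement changes the fixed term by $O(\mu K^{P-1}Q^P/N^{2P})$, which is $o(1)$ by (13). Hence
$$R=\phi\big(e^{G(\theta^2)}\big)+o(1).$$

**Step 3: evaluation.**

Put $f_i=\cosh(\theta\sqrt{y_i})-1$ and $f_{ab}=\operatorname{shc}(\theta\sqrt{y_{ab}})-1$. The even and odd variables separate:
$$\phi\big(e^{G(\theta^2)}\big)=\phi\Big(e^U\prod_{i\in E}(1+f_it_i)\Big)\cdot\phi\Big(\prod_{\{a,b\}\subset O}(1+f_{ab}\tau_{ab})\Big).$$
By (9), the second factor equals
$$\mathbb E\prod_{\{a,b\}\in\pi}(1+f_{ab})=\frac{\operatorname{Haf}\big(A_{ab}(1+f_{ab})\big)}{\operatorname{Haf}(A_{ab})}.$$

For the first factor, write $U=\sum_{i<j}v_{ij}t_it_j$, where $v_{ij}=y_iy_j/((m_i+m_j)N^2)$. Independently, select each singleton $\{i\}\subset E$ with probability $f_i/(1+f_i)$, and select each pair $\{i,j\}\subset E$ a Poisson$(v_{ij})$ number of times. The first factor equals
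$$e^{\sum_{i<j}v_{ij}}\prod_{i\in E}(1+f_i)\cdot\mathbb P(\text{the selected sets are pairwise disjoint}).$$

Let $\delta=\max_i\sum_{j\ne i}v_{ij}$. Then $\delta\le4\mu Q/N^2=o(1)$. The expected number of overlaps is at most $\delta\big(\sum_i f_i+\sum_{i<j}v_{ij}\big)$. This is $o(1)$, because $\sum f_i\le\cosh\sqrt{2\lambda}$ and $\sum_{i<j} v_{ij}\le2\lambda$. So the probability tends to $1$.

Since $R\ge1$, the additive errors in Steps 1 and 2 are also relative errors. Theorem 2 follows. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 4.* Put $\varepsilon=n^2k^3/N^2$. By multilinearity we may take $q_i=x^{k_i}$. Factors with $k_i=0$ equal $1$ and can be dropped. We have $\lambda\le\varepsilon\le1$.

If all $k_i$ are even, the claim is the upper bound of Theorem 1. The lower bound, applied to equal even exponents, shows optimality. If $|O|$ is odd, both terms vanish.

Suppose $|O|=2p\ge2$. Then the product of integrals vanishes, and $M\le CL$. Stirling's formula gives $w(j)\le Cj^2\beta_j$, so $A_{ab}\le Ck^3\beta_{k_a}\beta_{k_b}$. There are at most $n^p$ matchings, and $p\le n$. Hence
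$$\frac{M}{\prod_{i\in I} N\beta_{k_i}}\le C\Big(\frac{Cnk^3}{N^2}\Big)^p\le C\varepsilon\Big(\frac Cp\Big)^p\le C\varepsilon.\qquad∎$$

*Proof of Corollary 5.* Call the two products $F$ and $F'$. By (1) and the moment–cumulant formula, their variances and their covariance are Laurent polynomials in $N$ with nonnegative coefficients. Let $v_F(N)^2$ be the leading monomial of $\operatorname{Var}F$. We first show that
$$\operatorname{Var}F\le C\,v_F^2\qquad\text{whenever }N^2\ge\Lambda(\mathbf k).\tag{16}$$

Let $\mathbf{kk}$ be the doubled list. Then $\Lambda(\mathbf{kk})=4\Lambda(\mathbf k)$, so Theorem 1 gives $\mathbb EF^2\le(1+C\lambda)L(\mathbf{kk})$. There are three cases.

* If $|O|$ is odd, then $v_F^2=L(\mathbf{kk})$.
* If $|O|$ is even and positive, then $h(O\sqcup O)\ge2h(O)^2$. Indeed, the matchings that stay inside the two copies contribute $h(O)^2$. Those in which every pair joins the two copies contribute a permanent, in which the permutations with only even cycles contribute another $h(O)^2$. Hence $v_F^2=L(\mathbf{kk})-L(\mathbf k)^2\ge L(\mathbf{kk})/2$.
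* If $O=\emptyset$, then $L(\mathbf{kk})=L^2$, so $\operatorname{Var}F\le C\lambda L^2$. The formula for $c_1$ in §4.2 gives $v_F^2=L^2N^{-2}\sum_{i,j\in E}y_iy_j/(m_i+m_j)\ge\lambda L^2$.

This proves (16).

Put $\Lambda_*=\Lambda(\mathbf k)+\Lambda(\mathbf k')$. If $\Lambda_*=0$, then $F$ and $F'$ are powers of the standard Gaussian $\operatorname{Tr}H$, and $\rho_N=\rho_\infty$. Otherwise $\Lambda_*\ge\frac12$, and $N_0:=\lceil\sqrt{\Lambda_*}\,\rceil\le3\sqrt{\Lambda_*}$.

By (16) and Cauchy–Schwarz, $\operatorname{Cov}(F,F')/(v_Fv_{F'})\le C$ for all $N\ge N_0$. So this ratio is a polynomial in $1/N$ with nonnegative coefficients, and its constant term is $\rho_\infty$. Comparing with its value at $N_0$ gives
$$0\le\frac{\operatorname{Cov}(F,F')}{v_Fv_{F'}}-\rho_\infty\le C\,\frac{N_0}N\qquad(N\ge N_0).$$
The same argument gives $0\le\operatorname{Var}F/v_F^2-1\le CN_0/N$, and likewise for $F'$. The corollary follows for $N\ge N_0$. For $N<N_0$ it is trivial. ∎
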